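\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Regularity of Almost All Binomial Edge Ideals]{Castelnuovo--Mumford Regularity of Almost All Binomial Edge Ideals}
\author{Claude}
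\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuda and Murai bounded the regularity of a binomial edge ideal $J_G$ from below by the length $\ell(G)$ of a longest induced path. LaClair refined this bound to an invariant $\nu(G)$ and asked when $\nu(G)=\reg(S/J_G)$. We show that both bounds are asymptotically exact for almost all graphs: over every field, almost every graph on $n$ vertices has $\reg(S/J_G)=(2+o(1))\log_2 n=(1+o(1))\ell(G)$. More generally, we determine the regularity asymptotically for the random graph $G(n,p)$ whenever $np\to\infty$ and $p$ is bounded away from $1$. The answer is the same for generalized binomial edge ideals with any fixed number of rows. We also find the exponent of the proportion of graphs whose regularity exceeds the typical value by a given amount. These results follow from a structure theorem valid for all graphs: regularity $r$ forces a configuration of bounded complexity on $O(r)$ vertices which has average degree $(1-o(1))r$ and consists almost entirely of non-edges.
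\end{abstract}

\maketitle

\section{Introduction}

The binomial edge ideal $J_G$ of a graph $G$, defined by Herzog et al.\ \cite{HHHKR} and by Ohtani \cite{Oht}, is generated by the $2$-minors of a generic $2\times n$ matrix which correspond to the edges of $G$. Allowing $m$ rows gives Rauh's generalized binomial edge ideal $J_{m,G}$ \cite{Rauh}. A central problem about these ideals is to read their Castelnuovo--Mumford regularity from the graph. Matsuda and Murai \cite{MM} showed that $\reg(S/J_G)$ is at least the length $\ell(G)$ of a longest induced path. LaClair \cite{LaC} replaced the single path by a suitable system of disjoint induced paths. This gives an invariant $\nu(G)$ with
\begin{equation}\label{eq_lower}
\ell(G)\le \nu(G)\le \reg(S/J_G).
\end{equation}
Both inequalities are equalities for connected closed graphs, by Ene and Zarojanu \cite{EZ}. LaClair proved that the second is an equality for block graphs and for bipartite graphs with $J_G$ Cohen--Macaulay, and asked when equality holds in general. Further graphs attaining the Matsuda--Murai bound are studied in \cite{EEH}. All of these families are very special, and we consider the opposite end of the problem.

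\begin{ques}\label{ques_intro}
What is the regularity of the binomial edge ideal of a typical graph? Do induced paths account for it?
\end{ques}

Almost every graph on $n$ vertices has $\ell(G)=(2+o(1))\log_2 n$. The standard upper bounds are of a larger order of magnitude. They are given by the number of vertices \cite{MM,KS} and by the largest number of edges no two of which lie in a common clique \cite{RSK}. The latter is typically at least of order $(\log n)^2$, because of induced complete bipartite subgraphs. Random monomial edge ideals have been studied by Erman and Yang \cite{EY}, Banerjee and Yogeshwaran \cite{BY}, and Dochtermann and Newman \cite{DN}; see also Engstr\"om and Orlich \cite{EO}.

Our first theorem answers Question~\ref{ques_intro} asymptotically, for sparse and for dense graphs. We write $S$ for the ambient polynomial ring of the ideal under discussion, and we put
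\[
L=L(n,p):=\frac{\log (np)}{\log\frac1{1-p}}.
\]

\begin{mainthm}\label{thm_A}
Let $m\ge2$, $\eps>0$ and $p_0<1$. There is a constant $d_0$ such that, if $d_0/n\le p\le p_0$, then with high probability the random graph $G=G(n,p)$ has the following properties over every field.
\begin{enumerate}
\item $(2-\eps)L\le \ell(G)\le\nu(G)\le\reg(S/J_G)\le\reg(S/J_{m,G})\le(2+\eps)L$.
\item Every graph $G'$ obtained from $G$ by adding edges has $\reg(S/J_{m,G'})\le(2+\eps)L$.
\end{enumerate}
\end{mainthm}

Thus, to first order, the regularity of a typical graph depends neither on the field nor on the number of rows, and a single induced path accounts for it. For individual graphs the picture can be quite different. Two cliques of size $k\ge3$ joined by a perfect matching have $\ell(G)=3$ and $\nu(G)\ge k$. For a disjoint union of copies of $K_m$, the regularity of $S/J_{m,G}$ is $m-1$ times that of $S/J_G$.

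The first inequality in (1) is due to Dragani\'c, Glock and Krivelevich \cite{DGK}. Our contribution is the upper bound. It comes from the following theorem, which involves no randomness.

\begin{mainthm}\label{thm_B}
For all $m\ge2$ and $\eps\in(0,1)$ there is a constant $K$ with the following property. Let $G$ be any graph, and suppose that $r:=\reg(S/J_{m,G})\ge K$ over some field. Then there is a graph $F$ with $\varnothing\ne V(F)\subseteq V(G)$ such that
\begin{enumerate}
\item $F$ has at most $Kr$ vertices,
\item $E(F)$ is the union of at most $K$ complete bipartite graphs,
\item at most $Kr$ edges of $F$ are edges of $G$, and
\item $F$ has average degree at least $(1-\eps)r$.
\end{enumerate}
\end{mainthm}

The constant $K$ does not depend on the number of vertices of $G$, and the coefficient of $r$ in (4) is optimal (Remark~\ref{rem_sharp}). Because it is optimal, Theorem~\ref{thm_B} also tells us how many graphs have atypically large regularity.

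\begin{mainthm}\label{thm_C}
Let $m\ge2$ and $\eps>0$, fix a field, and let $r=r(n)$ be an integer with $(2+\eps)\log_2n\le r\le n-1$. The proportion of graphs $G$ on $[n]$ with $\reg(S/J_{m,G})\ge r$ is
\[
2^{-(1+o(1))\,r\,(r/2-\log_2n)}.
\]
The same estimate holds for the proportion of graphs with $\ell(G)\ge r$.
\end{mainthm}

In Section~\ref{sec_states}, we bound the regularity by that of simplicial complexes attached to colored subgraphs of $G$, and we describe how to take links while remaining in this class of complexes. This already produces a subgraph of the complement of $G$ with minimum degree at least $r-m$ (Corollary~\ref{cor_degeneracy}). That subgraph may involve all the vertices of $G$, in which case it says nothing about a random graph. The difficulty is to find a witness on only $O(r)$ vertices without losing a constant factor in the degree. We do this in Section~\ref{sec_patterns}, by taking links at vertices which lie outside a closure of the vertices used before. The closure is modeled on the closure under rigid extensions used by Shelah and Spencer \cite{SS} for zero-one laws. In Section~\ref{sec_random}, we deduce Theorems~\ref{thm_A} and~\ref{thm_C}. Our results are asymptotic: we do not decide whether exact equality holds in \eqref{eq_lower} for almost all graphs.

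\section{Background}

\subsection{Graphs}

Graphs are finite and simple. We write $G[W]$ for the subgraph induced on $W$. We call $W$ \textbf{connected} if $G[W]$ is nonempty and connected, and we identify components with their vertex sets. For $C\subseteq V(G)$, we let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$. A \textbf{biclique} is the set of all pairs between two disjoint vertex sets. The length of a path is its number of edges.

The random graph $G(n,p)$ has vertex set $[n]$ and contains each pair independently with probability $p$. An event holds \textbf{with high probability} if its probability tends to $1$ as $n\to\infty$. Since $p\le\log\frac1{1-p}\le\frac p{1-p}$, we have
\begin{equation}\label{eq_L}
(1-p)\,\frac{\log(np)}{p}\le L\le\frac{\log(np)}{p}\qquad\text{for } np\ge1.
\end{equation}
In particular, $L\to\infty$ if $3/n\le p\le p_0<1$.

\begin{thm}[\cite{DGK}]\label{thm_DGK}
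For $\eps>0$ and $p_0<1$ there is $d_0$ such that, if $d_0/n\le p\le p_0$, then $\ell(G(n,p))\ge(2-\eps)L$ with high probability.
\end{thm}

For $np\le n^{2/3}$ this follows from \cite[Theorem 1.1]{DGK} and \eqref{eq_L}. For $np>n^{2/3}$ it is \cite[Lemma 2.1]{DGK} applied to a path.

\subsection{Binomial Edge Ideals}

Let $\K$ be a field, $G$ a graph on $[n]$, and $m\ge2$. Let $S=\K[x_{iv}: i\in[m],\,v\in[n]]$. The \textbf{generalized binomial edge ideal} of $G$ is
\[
J_{m,G}:=\bigl(x_{iu}x_{jv}-x_{ju}x_{iv} : \{u,v\}\in E(G),\ 1\le i<j\le m\bigr),
\]
and $J_G=J_{2,G}$. In the grading by rows, the Betti numbers of $S/J_{m,G}$ in degrees supported on the first two rows are those of $S/J_G$. Hence
\begin{equation}\label{eq_rows}
\reg(S/J_G)\le\reg(S/J_{m,G});
\end{equation}
see also \cite{SK}.

\subsection{Castelnuovo--Mumford Regularity}

For a finitely generated graded module $M$ over a polynomial ring, $\reg(M)=\max\{j-i:\beta_{ij}(M)\ne0\}$. It is unchanged by field extensions, and $\reg(S/J)\le\reg(S/\init(J))$ for every homogeneous ideal $J$ and every term order. We refer to \cite{HH} for these facts and for Hochster's formula.

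Let $\Delta$ be a simplicial complex on a finite ground set $U$. We write $\Delta_W$ for its restriction to $W\subseteq U$. The link $\lk_\Delta(C)$ of a face $C$ is a complex on $U\setminus C$. By Hochster's formula, the Stanley--Reisner ring of $\Delta$ has regularity
\[
\reg\Delta:=\max\{j:\widetilde H_{j-1}(\Delta_W;\K)\ne0\text{ for some }W\subseteq U\}.
\]
Thus $0\le\reg\Delta_W\le\reg\Delta\le|U|$. We call $\Delta$ \textbf{critical} if $\reg\Delta_W<\reg\Delta$ for all $W\subsetneq U$. Every complex has a critical restriction with the same regularity; when the regularity is $0$, its ground set is empty. The next lemma is standard. It underlies the work of Dao, Huneke and Schweig \cite{DHS} and of B\i y\i ko\u{g}lu and Civan \cite{BC}.

\begin{lem}\label{lem_critical}
Let $\Delta$ be critical and $u\in U$. Then $\{u\}\in\Delta$, the complex $\Delta$ is not a cone with apex $u$, and $\reg\lk_\Delta(u)\ge\reg\Delta-1$.
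\end{lem}

\begin{proof}
Put $r=\reg\Delta$. Then $\widetilde H_{r-1}(\Delta)\ne0$ and $\widetilde H_{r-1}(\Delta_{U\setminus u})=0$, which gives the first two claims. The third follows from the exact sequence
\[
\widetilde H_{r-1}(\Delta_{U\setminus u})\to\widetilde H_{r-1}(\Delta)\to\widetilde H_{r-2}(\lk_\Delta(u)).\qedhere
\]
\end{proof}

\section{Colored Subgraphs and Regularity}\label{sec_states}

Throughout this section we fix $G$, $m$ and $\K$.

\subsection{A Squarefree Initial Ideal}

We begin with a description of the multigraded generic initial ideal of $J_{m,G}$. For $m=2$ it is due to Conca, De Negri and Gorla \cite[Theorem 2.1]{CDG}. For complete graphs it is due to Conca \cite{Con} and to Cartwright and Sturmfels \cite{CS}, and the general case is treated in \cite{CDG2,CDW}. We include a short proof of the form that we use.

\begin{prop}\label{prop_gin}
Let $\K$ be infinite. There are coordinates $z_{v,e}$ on $S$, for $v\in[n]$ and $0\le e\le m-1$, and a term order for which $\init(J_{m,G})$ equals
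\[
I:=\Bigl(\,\prod_{v\in C}z_{v,e_v} : C\text{ is connected and }\sum_{v\in C}e_v\ge m\Bigr).
\]
\end{prop}

\begin{proof}
Write $J=J_{m,G}$, and grade $S$ by $\N^n$ according to columns. Let $V$ be the vector space with basis $t_1,\dots,t_m$, and let $\pi:S\to\Sym V$ send $x_{iv}$ to $t_i$. Then $\pi$ identifies the linear forms in each column with $V$.

For $a\in\N^n$, let $C$ run over the components of the subgraph induced on the support of $a$, and put $a(C)=\sum_{v\in C}a_v$. Applying $\pi$ to each component separately gives a surjection $S_a\to\bigotimes_C\Sym^{a(C)}V$ which kills $J_a$. Therefore
\begin{equation}\label{eq_hilb}
\dim(S/J)_a\ge\prod_C\binom{a(C)+m-1}{m-1}.
\end{equation}
Suppose that $a$ is the indicator vector of a connected set $C$. Then $S_a=V^{\otimes C}$, and $J_a$ is spanned by the elements $f-\sigma f$, where $\sigma$ transposes the ends of an edge of $G[C]$. These transpositions generate the symmetric group of $C$. So in this case $J_a=S_a\cap\ker\pi$.

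Choose vectors $\xi_{v,e}\in V$, any $m$ of which are linearly independent. Let $z_{v,e}$ be the linear form in column $v$ with $\pi(z_{v,e})=\xi_{v,e}$, and take a term order with $z_{v,0}<\dots<z_{v,m-1}$ for all $v$.

Consider a generator $\prod_{v\in C}z_{v,e_v}$ of $I$. Choose sets $E_v\subseteq\{0,\dots,e_v\}$ with $e_v\in E_v$ and $\sum_{v\in C}|E_v|=m+|C|$. Form a square matrix with a row for each pair $(v,e)$ with $e\in E_v$. The first $m$ entries of this row are the coordinates of $\xi_{v,e}$. The other entries are indexed by $C$; the one indexed by $v$ is $z_{v,e}$, and the rest are zero. Let $f$ be the determinant. By Laplace expansion, $f$ is a combination of all the monomials $\prod_{v\in C} z_{v,i_v}$ with $i_v\in E_v$, each with a nonzero coefficient. So its leading monomial is the given generator. After applying $\pi$, the sum of the last $|C|$ columns is the combination of the first $m$ columns with coefficients $t_1,\dots,t_m$. Hence $\pi(f)=0$ and $f\in J$. This proves $I\subseteq\init(J)$.

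A monomial of degree $a$ lies outside $I$ if and only if, on each component $C$, the largest second indices of its variables in the columns $v\in C$ sum to at most $m-1$. In column $v$ there are $\binom{a_v-1+e}{e}$ monomials of degree $a_v\ge1$ with largest index $e$. So the component $C$ contributes the coefficient of $y^{m-1}$ in $(1-y)^{-a(C)-1}$. Thus $\dim(S/I)_a$ is the right side of \eqref{eq_hilb}, and $I=\init(J)$.
\end{proof}

\subsection{States}

\begin{defn}
A \textbf{state} is a pair $(U,\chi)$, where $U\subseteq V(G)$ and $\chi$ assigns to each $v\in U$ a set $\chi(v)\subseteq\N$ of at most $m-1$ colors. For $C\subseteq U$, put $\chi(C)=\bigcup_{v\in C}\chi(v)$. The complex of the state is
\[
\Delta(U,\chi):=\{W\subseteq U: |\chi(C)|\le m-1\text{ for every component }C\text{ of }G[W]\}.
\]
A \textbf{type} is a set $T\subseteq\N$ of exactly $m-1$ colors. A vertex $v$ \textbf{has type} $T$ if $\chi(v)=T$, and it is \textbf{untyped} if $|\chi(v)|<m-1$.
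\end{defn}

The regularity of a state is that of its complex, and a state is critical if its complex is. Restricting a state to a subset of $U$ restricts its complex.

\begin{ex}
Let $m=2$, so that each vertex is uncolored or has one color. Let $U$ be an induced path of length $k$ whose two ends have different colors and whose other vertices are uncolored. Then $\Delta(U,\chi)$ is the boundary of the simplex on $U$, which has regularity $k$.
\end{ex}

\begin{prop}\label{prop_state}
Some state has regularity at least $\reg(S/J_{m,G})$.
\end{prop}

\begin{proof}
We may assume that $\K$ is infinite. Let $\Sigma$ be the Stanley--Reisner complex of the ideal $I$ in Proposition~\ref{prop_gin}, so that $\reg\Sigma\ge\reg(S/J_{m,G})$. Let $\Sigma_W$ be a critical restriction with the same regularity. Suppose that $W$ contains $z_{v,e}$ and $z_{v,e'}$ with $e<e'$. Then the link of $z_{v,e'}$ in $\Sigma_W$ is a cone with apex $z_{v,e}$. So deleting $z_{v,e'}$ does not change the homology, which contradicts criticality. Hence $W=\{z_{v,e_v}:v\in U\}$ for some $U\subseteq V(G)$. Choose pairwise disjoint sets $\chi(v)$ with $|\chi(v)|=e_v$. Then $\Sigma_W\cong\Delta(U,\chi)$.
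\end{proof}

\subsection{Moves}

Taking a link in $\Delta(U,\chi)$ contracts part of $G$. The next operation imitates a link without changing the graph.

\begin{defn}
A \textbf{move} in the state $(U,\chi)$ is a pair $(C,T)$, where $C\subseteq U$ is connected and $T$ is a type containing $\chi(C)$. It produces a new state as follows. Delete $C$, delete every $w\in N(C)\cap U$ with $\chi(w)\not\subseteq T$, and give the type $T$ to the other vertices of $N(C)\cap U$. We say that the vertices of $C$ are \textbf{played} with type $T$.
\end{defn}

A vertex which has a type keeps it until it is deleted. Consequently, after any sequence of moves and restrictions,
\begin{equation}\label{eq_inv}
\begin{gathered}
\text{if $u$ was played with type $T$, then every neighbor of $u$}\\
\text{in the current state has type $T$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem_link}
Let $C$ be a connected face of $\Delta=\Delta(U,\chi)$.
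\begin{enumerate}
\item If $\chi(C)$ is a type, then the move $(C,\chi(C))$ produces a state with the same faces as $\lk_\Delta(C)$.
\item In general, some move $(C,T)$ produces a state of regularity at least $\reg\lk_\Delta(C)-(m-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Lambda=\lk_\Delta(C)$. For $W\in\Lambda$, let $A(W)$ be the set of colors on the component of $G[W\cup C]$ containing $C$. For a set $A\supseteq\chi(C)$ of at most $m-1$ colors, let $\Lambda^A$ be the subcomplex $\{W\in\Lambda:A(W)\subseteq A\}$.

Let $T\supseteq\chi(C)$ be a type. A set $W\subseteq U\setminus C$ lies in $\Lambda^T$ if and only if the components of $G[W]$ meeting $N(C)$ have all their colors in $T$, and the other components have at most $m-1$ colors. These are exactly the faces of the state produced by $(C,T)$. This proves (1).

For (2), let $\rho$ be the largest regularity of a state produced by a move $(C,T)$. Consider the sets $A$ with $\chi(C)\subseteq A\subseteq\chi(U)$ and $|A|\le m-1$. Completing $A$ to a type with colors outside $\chi(U)$ does not change $\Lambda^A$. So $\reg\Lambda^A\le\rho$.

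Now restrict all complexes to a fixed subset of $U\setminus C$, and consider their augmented chain complexes. Let $B_A$ be the subcomplex spanned by the faces with $A(W)\subsetneq A$, and let $D_A$ be the quotient of the chain complex of $\Lambda^A$ by $B_A$. We claim that $H_j(D_A)=0$ for $j\ge\rho+|A|$. The complex $B_A$ has a filtration with quotients $D_{A'}$ for $A'\subsetneq A$. By induction on $|A|$, it has no homology in degrees $\ge\rho+|A|-1$. The claim now follows from the exact sequence $\widetilde H_j(\Lambda^A)\to H_j(D_A)\to H_{j-1}(B_A)$.

The chain complex of $\Lambda$ has a filtration whose quotients are all the $D_A$. So it has no homology in degrees $\ge\rho+m-1$. As the restriction was arbitrary, $\reg\Lambda\le\rho+m-1$.
\end{proof}

We cannot afford the loss of $m-1$ at every vertex. The next lemma spreads it over many vertices.

\begin{lem}\label{lem_move}
Let $(U,\chi)$ be a critical state of regularity $r$, let $u\in U$, and let $h\ge1$ be an integer. There is a move $(C,T)$ with $u\in C$ and $|C|\le h$ which produces a state of regularity at least
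\[
r-\Bigl(1+\frac{m-1}{h}\Bigr)|C|.
\]
\end{lem}

\begin{proof}
Put $\Delta=\Delta(U,\chi)$. Let $C$ be a largest connected face with $u\in C$, $|C|\le h$ and $\reg\lk_\Delta(C)\ge r-|C|$. By Lemma~\ref{lem_critical}, the face $\{u\}$ satisfies these conditions. If $|C|=h$, we apply Lemma~\ref{lem_link}(2).

Suppose that $|C|<h$, and let $\lk_\Delta(C)_W$ be a critical restriction of the link with the same regularity. If some $w\in W$ were in $N(C)$, then by Lemma~\ref{lem_critical} the face $C\cup\{w\}$ would satisfy our conditions. So $W\cap N(C)=\varnothing$. It follows that $\lk_\Delta(C)_W=\Delta_W$, and that a move $(C,T)$ leaves the vertices of $W$ untouched. Hence every such move produces a state of regularity at least $r-|C|$.
\end{proof}

\begin{lem}\label{lem_degree}
In a state of regularity $r$, for every type $T$, at least $r$ vertices do not have type $T$.
\end{lem}

\begin{proof}
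We use induction on $|U|$, and we may assume that the state is critical. If no vertex has type $T$, then the claim is $|U|\ge r$. Otherwise let $u$ have type $T$. If all neighbors of $u$ in $U$ had type $T$, then adding $u$ to a face would only merge components whose set of colors is $T$. The complex would be a cone with apex $u$, contrary to Lemma~\ref{lem_critical}. So the move $(\{u\},T)$ lowers the number of vertices not of type $T$ by at least one. By Lemmas~\ref{lem_critical} and~\ref{lem_link}(1), it lowers the regularity by at most one.
\end{proof}

\begin{cor}\label{cor_degeneracy}
The complement of $G$ has a subgraph of minimum degree at least $\reg(S/J_{m,G})-m$.
\end{cor}

\begin{proof}
We may assume that $r=\reg(S/J_{m,G})\ge1$. Take a critical state $(U,\chi)$ of regularity at least $r$, and let $u\in U$. By Lemma~\ref{lem_move} with $h=1$, some move $(\{u\},T)$ produces a state of regularity at least $r-m$. At least $r-m$ of its vertices do not have type $T$, and none of these is adjacent to $u$.
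\end{proof}

An edge of $G[U]$ is a \textbf{cross edge} of the state $(U,\chi)$ unless its two ends have the same type. In particular, an edge with an untyped end is a cross edge. When few vertices lie outside one type, a small number of moves removes almost all cross edges.

\begin{lem}\label{lem_sparse}
Suppose that a state has at most $M$ vertices which are not of type $T_0$, and let $D\ge1$. By moves and restrictions which lower the regularity by at most $2mM/D$ in total, we can reach a state in which every set $X$ of vertices spans at most $D|X|$ cross edges.
\end{lem}

\begin{proof}
For $u\in U$, let $N^*(u)$ consist of the untyped neighbors of $u$ in $U$ and, if $u$ has a type, the neighbors in $U$ having a type other than $\chi(u)$ and $T_0$. Give weight $2$ to untyped vertices, weight $0$ to vertices of type $T_0$, and weight $1$ to the others. The total weight is at most $2M$ at the start. No move or restriction raises the weight of a vertex. A move $(\{u\},T)$ lowers the total weight by at least $|N^*(u)|$.

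Pass to a critical restriction with the same regularity. If some $u$ has $|N^*(u)|>D$, apply Lemma~\ref{lem_move} at $u$ with $h=1$, and repeat. We make at most $2M/D$ moves, and each lowers the regularity by at most $m$. At the end $|N^*(u)|\le D$ for all $u$. Every cross edge can be written as $\{u,w\}$ with $w\in N^*(u)$, and the claim follows.
\end{proof}

\section{The Structure of Graphs with Large Regularity}\label{sec_patterns}

In this section, we prove Theorem~\ref{thm_B}. A \textbf{pattern} is a graph $F$ with $V(F)\subseteq V(G)$. Its edges need not be edges of $G$, and it may have isolated vertices. For $Y\subseteq V(F)$, we write $e_F(Y)$ for the number of edges of $F$ with at least one end in $Y$.

We define the following constants, which depend only on $m$ and $\eps$:
\begin{gather*}
\delta=\frac\eps8,\qquad h=\Bigl\lceil\frac m\delta\Bigr\rceil,\qquad \gamma=\frac{\delta^2}{2h},\qquad t=\Bigl\lceil\frac1\gamma\Bigr\rceil,\qquad k=\Bigl\lceil\frac4\delta\Bigr\rceil+4,\\
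D=\Bigl\lceil\frac{2m(1+4t)}{\delta}\Bigr\rceil,\qquad K=\max\Bigl\{1+4t,\ tk,\ 2tD,\ \Bigl\lceil\frac{2h}\delta\Bigr\rceil\Bigr\}.
\end{gather*}
Let $r=\reg(S/J_{m,G})\ge K$, and put
\[
\lambda=\frac{(1-8\delta)r}2,\qquad b=\Bigl\lfloor\frac{\delta r}h\Bigr\rfloor.
\]
Since $\delta r\ge2h$, we have
\begin{equation}\label{eq_b}
bh\le\delta r\qquad\text{and}\qquad \delta r\,b\ge\gamma r^2.
\end{equation}
For the rest of the section we assume, for a contradiction, that
\begin{equation}\label{eq_assume}
|E(F)|\le\lambda|V(F)|\quad\text{for every pattern $F$ satisfying (1)--(3) of Theorem~\ref{thm_B}.}
\end{equation}

\subsection{Closures}

\begin{defn}
A pattern is \textbf{small} if it has at most $4r$ vertices, its edge set is a union of at most $k$ bicliques, and at most $2Dr$ of its edges are edges of $G$.
\end{defn}

\begin{lem}\label{lem_closure}
Let $P\subseteq V(G)$ with $|P|\le r$. There is a set $Z\supseteq P$ with $|Z|\le(1+4t)r$ such that every small pattern $F$ satisfies
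\begin{equation}\label{eq_closed}
e_F(Y)<\lambda|Y|+\gamma r^2,\qquad\text{where }Y=V(F)\setminus Z.
\end{equation}
\end{lem}

\begin{proof}
Put $Z_0=P$. If a small pattern $F_i$ violates \eqref{eq_closed} for $Z_{i-1}$, put $Z_i=Z_{i-1}\cup V(F_i)$. It suffices to show that this cannot happen $t$ times. If it does, let $F$ be the union of $F_1,\dots,F_t$, on the vertex set $Z_t$. By the choice of $K$, it satisfies (1)--(3) of Theorem~\ref{thm_B}. The edges counted at step $i$ lie in $Z_i$ and have an end outside $Z_{i-1}$, so no edge is counted twice. Hence
\[
|E(F)|\ge\lambda(|Z_t|-|P|)+t\gamma r^2>\lambda|Z_t|,
\]
which contradicts \eqref{eq_assume}.
\end{proof}

We call $Z$ a \textbf{closure} of $P$.

\subsection{Playing Outside the Closure}

We start from a state of regularity at least $r$, given by Proposition~\ref{prop_state}, and we make moves in \textbf{phases}.

At the start of a phase, let $P$ be the set of all vertices played so far, and put $s=|P|$. In the first phase $s=0$, and Lemma~\ref{lem_phase} will show that $s<r$ in every later phase. Fix a closure $Z$ of $P$. Divide $P$ into classes according to the type with which its vertices were played. Let $P_0$ be a largest class and $T_0$ its type; if $P=\varnothing$, let $P_0=\varnothing$ and let $T_0$ be arbitrary. Distribute the other classes one at a time into two sets $P_1$ and $P_2$, always adding to the smaller set. Then $|P_1|$ and $|P_2|$ differ by at most $|P_0|$, so both are at most $s/2$. Put
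\[
\theta:=s-\max\{|P_1|,|P_2|\}.
\]
Then
\begin{equation}\label{eq_theta}
\theta\ge s/2,\qquad |P\setminus P_1|\ge\theta,\qquad |P\setminus P_2|\ge\theta,\qquad |P\setminus P_0|\ge s-\theta.
\end{equation}
By \eqref{eq_inv}, the following statements hold in the current state and in all later states.
\begin{enumerate}
\item[(a)] A vertex of type $T_0$ has no neighbor in $P\setminus P_0$.
\item[(b)] Any other vertex has no neighbor in $P\setminus P_1$, or no neighbor in $P\setminus P_2$.
\end{enumerate}

The phase consists of $b$ rounds. In each round, we first pass to a critical restriction with the same regularity. We then choose a vertex of the state which lies outside $Z$ and does not have type $T_0$. We call it a \textbf{seed}, and we apply Lemma~\ref{lem_move} at this vertex. If there is no such vertex, then the phase is \textbf{interrupted} and the whole process stops.

By \eqref{eq_b}, at most $\delta r$ vertices are played in one phase. By the choice of $h$, the total loss of regularity is at most $1+\delta$ times the number of played vertices.

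\begin{lem}\label{lem_phase}
If a phase is completed, then its parameters satisfy $\theta<\lambda+\delta r$ and $s<(1-6\delta)r$. In particular, fewer than $r$ vertices have been played when the next phase starts.
\end{lem}

\begin{proof}
Let $Q$ be the set of the $b$ seeds. By (b), each seed has no neighbor in $P\setminus P_j$ for some $j\in\{1,2\}$. Join the seed to all vertices of this set. We obtain a small pattern $F$ on $P\cup Q$ with $V(F)\setminus Z=Q$. By \eqref{eq_theta}, \eqref{eq_closed} and \eqref{eq_b},
\[
\theta b\le e_F(Q)<\lambda b+\gamma r^2\le(\lambda+\delta r)b.
\]
Therefore $s\le2\theta<2\lambda+2\delta r=(1-6\delta)r$.
\end{proof}

\subsection{The Final Pattern}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Every round deletes a vertex, so some phase is interrupted. At that moment, all vertices of the state which lie outside the closure for that phase have one and the same type. We apply Lemma~\ref{lem_sparse} with $M=(1+4t)r$. This lowers the regularity by at most $\delta r$. Let $(U,\chi)$ be the resulting state.

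From now on $P$, $P_j$, $s$, $\theta$, $T_0$ and $Z$ refer to the last \emph{completed} phase, and $Q$ is its set of seeds. If no phase was completed, we put $s=0$. At most $s+2\delta r<r$ vertices were played during all the phases. So the total loss of regularity is at most $(1+\delta)(s+2\delta r)+\delta r\le s+4\delta r$. Thus $(U,\chi)$ has regularity at least
\[
\rho:=\lceil(1-4\delta)r-s\rceil,
\]
and $2\delta r<\rho\le r$ by Lemma~\ref{lem_phase}. Put $\rho'=\rho-\delta r$ and $\mu=(s+\rho')/2$. Then
\begin{equation}\label{eq_mu}
\mu\ge\frac{(1-5\delta)r}2>\lambda+\delta r.
\end{equation}

\smallskip
\underline{Step 1.} \emph{There is a set $X\subseteq U$ with $|X|\le2\rho$ such that, for every type $T$, at least $\rho$ vertices of $X$ do not have type $T$.}

By Lemma~\ref{lem_degree}, the set $U$ has the second property. For each type with more than $\rho$ vertices, discard all but $\rho$ of them. The property persists: given $T$, either some other type still has $\rho$ vertices, or only vertices of type $T$ were discarded. If more than $2\rho$ vertices remain, keep any $2\rho$ of them. The property persists again, since no type has more than $\rho$ vertices. Note that $|X|\ge\rho$.

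\smallskip
\underline{Step 2.} \emph{There is a complete multipartite pattern $F_X$ on $X$, with at most $k-3$ parts and minimum degree at least $\rho'$, in which vertices of the same type lie in the same part. At most $2Dr$ of its edges are edges of $G$.}

Divide $X$ into classes by type, with each untyped vertex forming its own class. Each class with more than $\delta r/2$ vertices becomes a part; such a class has a type, since $\delta r\ge2$. Merge the other classes greedily into parts of size at most $\delta r$, all but at most one of which have size greater than $\delta r/2$. There are at most $4/\delta+1\le k-3$ parts $X_i$. By Step 1, each satisfies $|X\setminus X_i|\ge\rho'$. An edge of $G$ between different parts is a cross edge. By Lemma~\ref{lem_sparse}, there are at most $D|X|\le2Dr$ of these.

If no phase was completed, then $F_X$ has at least $\rho'|X|/2=\mu|X|$ edges, which contradicts \eqref{eq_assume} and \eqref{eq_mu}. So we may assume that a phase was completed.

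\smallskip
\underline{Step 3.} \emph{Extension of $F_X$ to a small pattern $F$ on the disjoint union $P\cup Q\cup X$.}

By \eqref{eq_inv}, the neighbors in $X$ of a seed $u\in Q$ all have the same type. So they lie in one part $X_i$. We join $u$ to all of $X\setminus X_i$. Together with $F_X$, these edges form a union of at most $k-3$ bicliques, one for each part.

Next, we join each vertex of $X$ of type $T_0$ to all of $P\setminus P_0$. We join each other vertex of $X$, and each seed, to one of the sets $P\setminus P_1$ and $P\setminus P_2$ in which it has no neighbor. This is possible by (b). It adds at most three bicliques.

By (a) and the choices above, no edge added in this step is an edge of $G$. Also $|V(F)|\le s+b+2\rho\le4r$. Hence $F$ is small.

\smallskip
\underline{Step 4.} \emph{The pattern $F$ violates \eqref{eq_closed}.}

We have $Y:=V(F)\setminus Z=Q\cup(X\setminus Z)$. Each seed is incident with at least $\theta+\rho'\ge\mu$ edges of $F$, and no edge joins two seeds.

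Let $N$ be the number of edges of $F$ which meet $X\setminus Z$ and avoid $Q$. Suppose that $X\setminus Z$ has $x_0$ vertices of type $T_0$ and $x_1$ other vertices. The graph $F_X$ has minimum degree at least $\rho'$, and the vertices of type $T_0$ are independent in it. Together with \eqref{eq_theta}, this gives
\[
N\ge\rho'\max\Bigl\{x_0,\frac{x_0+x_1}2\Bigr\}+(s-\theta)x_0+\theta x_1.
\]
If $x_0\le x_1$, then the right side equals
\[
\mu(x_0+x_1)+(\theta-s/2)(x_1-x_0).
\]
If $x_0>x_1$, then it equals
\[
\mu(x_0+x_1)+(\mu-\theta)(x_0-x_1).
\]
We have $s/2\le\theta<\mu$ by \eqref{eq_theta}, Lemma~\ref{lem_phase} and \eqref{eq_mu}. So $N\ge\mu(x_0+x_1)$ in both cases. Since $|Y|\ge b$, we conclude from \eqref{eq_mu} and \eqref{eq_b} that
\[
e_F(Y)\ge\mu|Y|\ge\lambda|Y|+\delta r\,b\ge\lambda|Y|+\gamma r^2.
\]
This contradicts the choice of $Z$. Hence \eqref{eq_assume} is false, and some pattern satisfying (1)--(3) has average degree greater than $2\lambda=(1-\eps)r$.
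\end{proof}

\begin{rem}\label{rem_sharp}
A path on $r+1$ vertices has $\reg(S/J_G)=r$, and every pattern on its vertices has average degree at most $r$. So the coefficient of $r$ in Theorem~\ref{thm_B}(4) cannot be increased beyond $1$. The same example shows that $K$ must grow as $\eps\to0$. Indeed, a union of $K$ bicliques is $2^K$-colorable, so on $r+1$ vertices it has average degree at most $(1-2^{-K})(r+1)$.
\end{rem}

\section{Regularity for Random Graphs}\label{sec_random}

Conditions (2) and (3) of Theorem~\ref{thm_B} each cost only a constant factor per vertex in a union bound. This is what allows us to treat graphs of bounded average degree.

\begin{lem}\label{lem_prob}
Let $\eta,p_0\in(0,1)$ and let $K\ge1$ be an integer. There is a constant $c$ such that the following holds for all $p\le p_0$, all integers $x\ge1$ and all $\kappa>0$. With probability at least
\[
1-\Bigl(\frac{cn}{x}\,(1-p)^{(1-\eta)\kappa}\Bigr)^x,
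\]
every pattern on exactly $x$ vertices which is a union of at most $K$ bicliques and has at least $\kappa x$ edges contains more than $2Kx$ edges of $G(n,p)$.
\end{lem}

\begin{proof}
There are at most $\binom nx3^{Kx}\le(3^K\mathrm{e}\,n/x)^x$ such patterns. Put $z=\eta(1-p_0)$. Then
\[
1-p+pz\le(1-p)(1+\eta p)\le(1-p)\,\mathrm{e}^{\eta p}\le(1-p)^{1-\eta}.
\]
Fix a pattern $F$, and let $R$ be the number of its edges which lie in $G(n,p)$. Markov's inequality for $z^R$ gives
\[
\Pr(R\le2Kx)\le z^{-2Kx}(1-p+pz)^{|E(F)|}\le z^{-2Kx}(1-p)^{(1-\eta)\kappa x}.
\]
So we may take $c=3^K\mathrm{e}\,z^{-2K}$.
\end{proof}

\subsection{The Typical Value}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
All inequalities in (1) except the last follow from Theorem~\ref{thm_DGK}, \eqref{eq_lower} and \eqref{eq_rows}. It remains to prove (2), where we allow $G'=G$. We may assume that $\eps\le1$. Put $\eta=\eps/10$, and let $K$ be the constant of Theorem~\ref{thm_B} for $m$ and $\eta$. Put $d=np$ and $\kappa=(1-\eta)(1+\eps/2)L$.

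Suppose that some $G'\supseteq G$ has $r=\reg(S/J_{m,G'})>(2+\eps)L$ over some field. Since $L\to\infty$, we have $r\ge K$ for large $n$. Theorem~\ref{thm_B}, applied to $G'$, gives a pattern on $x$ vertices, where $x>(1-\eta)r\ge r/2\ge L$. It is a union of at most $K$ bicliques and has at least $\kappa x$ edges. At most $Kr\le2Kx$ of these lie in $G'$, so the same is true of $G$.

We have $(1-\eta)\kappa\ge(1-2\eta)(1+5\eta)L\ge(1+\eta)L$. Hence $(1-p)^{(1-\eta)\kappa}\le d^{-1-\eta}$. By \eqref{eq_L}, we have $n/x\le d/(1-p_0)$ whenever $x\ge L$ and $d\ge3$. By Lemma~\ref{lem_prob}, the probability that such a pattern exists is therefore at most
\[
\sum_{x\ge L}\Bigl(\frac{c}{1-p_0}\,d^{-\eta}\Bigr)^x.
\]
If $d_0$ is large enough, this is at most $2^{1-L}$, which tends to $0$.
\end{proof}

\subsection{Graphs with Atypically Large Regularity}

\begin{proof}[Proof of Theorem~\ref{thm_C}]
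Let $G=G(n,1/2)$, and put $g=r/2-\log_2n$. By hypothesis, $g\ge\frac{\eps}{4+2\eps}\,r$. Since $\ell(G)\le\reg(S/J_{m,G})$, it suffices to prove that
\[
\Pr\bigl(\reg(S/J_{m,G})\ge r\bigr)\le2^{-rg+o(r^2)}\qquad\text{and}\qquad\Pr\bigl(\ell(G)\ge r\bigr)\ge2^{-rg-o(r^2)}.
\]

For the first estimate, fix $\eta>0$ small in terms of $\eps$, and let $K$ be the constant of Theorem~\ref{thm_B} for $m$ and $\eta$. Suppose that $\reg(S/J_{m,G})\ge r$ and that $n$ is large. As in the previous proof, there is a union of at most $K$ bicliques on $x\ge(1-\eta)r$ vertices with at least $(1-\eta)rx/2$ edges, at most $2Kx$ of which lie in $G$. By Lemma~\ref{lem_prob}, this has probability at most
\[
\sum_{x\ge(1-\eta)r}\bigl(c\,2^{-g+\eta r}\bigr)^x\le2\cdot2^{-(1-\eta)r(g-2\eta r)}\le 2^{1-rg+3\eta r^2}.
\]
Since $\eta$ can be taken arbitrarily small, the first estimate follows.

For the second estimate we use the second moment method. Put $q=r+1$, and let $R$ count the sequences of $q$ distinct vertices which form an induced path in the given order. Then
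\[
\mathbb{E}R=n(n-1)\cdots(n-q+1)\,2^{-\binom q2}\ge(n/\mathrm{e})^q\,2^{-qr/2}=2^{-rg-O(r)}.
\]
Condition on one sequence forming an induced path. At most $q^{2j}n^{q-j}$ sequences share exactly $j$ vertices with it. Each of them forms an induced path with conditional probability at most
\[
2^{-\binom q2+\binom j2}=2^{-(q-j)(q+j-1)/2}\le n^{-(q-j)},
\]
because $q-1\ge2\log_2n$. Hence $\mathbb{E}R^2\le(q+1)q^{2q}\,\mathbb{E}R$, and
\[
\Pr(R>0)\ge\frac{(\mathbb{E}R)^2}{\mathbb{E}R^2}\ge2^{-rg-O(r\log r)}.\qedhere
\]
\end{proof}

Our method loses a small fraction of the regularity, so it cannot detect exact equality.

\begin{ques}
Is $\reg(S/J_G)=\nu(G)=\ell(G)$ for almost all graphs $G$?
\end{ques}

\end{document}
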